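\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bs}{\mathbb{S}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\me}[1]{\mathrm{e}^{#1}}

\begin{document}

\title[Ground state representation by Abel summation]{An elementary proof of the ground state representation for the fractional Laplacian in angular momentum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of the ground state representation of Bogdan and Merz for $(-\Delta)^{\alpha/2}-\kappa|x|^{-\alpha}$ on radial multiples of a spherical harmonic. We regularize the kernel $|x-y|^{-d-\alpha}$ without breaking its homogeneity and integrate its binomial series term by term. The proof rests on the mean value property and Euler's beta integral, and it treats positive and negative $\kappa$ at once.
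\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main result}

\subsection{Hardy inequalities and ground state representations}

Let $d\in\N$. For $\alpha\in(0,2)$, the quadratic form of $(-\Delta)^{\alpha/2}$ is
\begin{align}
  \label{eq:form}
  \ce[f]:=\frac12\iint_{\R^d\times\R^d}|f(x)-f(y)|^2\,\nu(x,y)\,dx\,dy,
\end{align}
where
\begin{align*}
  \nu(x,y):=\frac{\ca}{|x-y|^{d+\alpha}},
  \qquad
  \ca:=\frac{2^\alpha\,\Gamma\left(\frac{d+\alpha}{2}\right)}{\pi^{d/2}\,|\Gamma(-\frac\alpha2)|}.
\end{align*}
For $\alpha=2$, it is $\ce[f]:=\int_{\R^d}|\nabla f|^2\,dx$.

If $\alpha<d$, then Hardy's inequality bounds $\ce[f]$ from below by a multiple of $\int|f|^2|x|^{-\alpha}\,dx$; see Herbst \cite{Herbst} for the best constant. A \emph{ground state representation} writes the difference of the two sides as an integral of squares. For $\alpha<2$, such identities are due to Frank, Lieb, and Seiringer \cite{FLS}; see also \cite{FS,BDK}. Le Yaouanc, Oliver, and Raynal \cite{LOR} (for $d=3$, $\alpha=1$) and Yafaev \cite{Yafaev} showed that the best constant grows with the angular momentum of $f$. Bogdan and Merz \cite{BM} found the ground state representation behind this improvement. The purpose of this note is to prove their theorem by a direct computation.

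\subsection{Angular momentum channels}

We equip $\bs^{d-1}$ with the surface measure, which is the counting measure if $d=1$. We fix a spherical harmonic $Y$ of degree $\ell\in\N_0$ with $\|Y\|_{L^2(\bs^{d-1})}=1$. Thus, $P(x):=|x|^\ell Y(x/|x|)$ is a harmonic polynomial, homogeneous of degree $\ell$. For instance, $Y$ may be any of the functions $Y_{\ell,m}$ in \cite{BM}. For a complex-valued function $v$ on $\R_+:=(0,\infty)$, we put
\begin{align*}
  [v](x):=v(|x|)P(x),\qquad n:=d+2\ell,\qquad \mu(dr):=r^{n-1}\,dr.
\end{align*}
For $\alpha<2$, the coupling constant is parameterized by
\begin{align*}
  \Phi_\ell(\sigma):=\frac{2^\alpha\,\Gamma\left(\frac{\ell+\sigma+\alpha}{2}\right)\Gamma\left(\frac{d+\ell-\sigma}{2}\right)}{\Gamma\left(\frac{\ell+\sigma}{2}\right)\Gamma\left(\frac{d+\ell-\sigma-\alpha}{2}\right)},
  \quad \sigma\in(-\ell-\alpha,d+\ell),
\end{align*}
with $1/\Gamma(0)=0$. For $\alpha=2$, we put $\Phi_\ell(\sigma):=(\ell+\sigma)(d+\ell-\sigma-2)$, $\sigma\in\R$. Finally, for $\alpha<2$, $t\in(0,1]$, and $r,s>0$, we let
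\begin{align}
  \label{eq:K}
  K_t(r,s):=\frac{2^{\alpha+1}}{|\Gamma(-\frac\alpha2)|}\sum_{k=0}^\infty
  \frac{\Gamma\left(\frac{n+\alpha}{2}+2k\right)}{k!\,\Gamma\left(\frac n2+k\right)}\,
  \frac{(trs)^{2k}}{(r^2+s^2)^{\frac{n+\alpha}{2}+2k}},
\end{align}
and $K:=K_1$. All terms of this series are positive.

\subsection{Main result}

\begin{theorem}[Bogdan--Merz]
  \label{main}
  Let $\alpha\in(0,2]\cap(0,d+2\ell)$. Let $\sigma\in(-\ell-\alpha,d+\ell)$ if $\alpha<2$, and $\sigma\in\R$ if $\alpha=2$. Put $h(r):=r^{-\ell-\sigma}$ and
  \begin{align*}
    \ci_\sigma[u]&:=\frac12\iint_{\R_+\times\R_+}|u(r)-u(s)|^2K(r,s)\,h(r)h(s)\,\mu(dr)\,\mu(ds) &&\text{if }\alpha<2,\\
    \ci_\sigma[u]&:=\int_{\R_+}|u'(r)|^2h(r)^2\,\mu(dr) &&\text{if }\alpha=2.
  \end{align*}
  Then, for all $u\in C_c^\infty(\R_+)$,
  \begin{align}
    \label{eq:gsr}
    \ce[[hu]]=\ci_\sigma[u]+\Phi_\ell(\sigma)\int_{\R_+}\frac{|h(r)u(r)|^2}{r^\alpha}\,\mu(dr).
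  \end{align}
  If $\alpha<2$, then \eqref{eq:gsr} holds for every Borel function $u$ for which the last integral is finite, and, for $r\neq s$,
  \begin{align}
    \label{eq:projection}
    0<K(r,s)=(rs)^{-\ell}\iint_{\bs^{d-1}\times\bs^{d-1}}\overline{Y(\omega)}\,Y(\theta)\,\nu(r\omega,s\theta)\,d\omega\,d\theta.
  \end{align}
\end{theorem}

\begin{remarks}
  (1) For $\sigma\in[-\ell,(d-\alpha)/2]$ and $u\in C_c^\infty(\R_+)$, this is \cite[Theorem~1.5]{BM}. The identity is also known for negative coupling constants, see \cite[Section~2.2]{BM2}. Our contribution is the proof.
  \\
  (2) In \cite{BM}, the kernel $K$ is called $\nu_{\frac{d-1}{2}+\ell}$ and is introduced as a limit of subordinated Bessel heat kernels. We check in Appendix~\ref{s:bessel} that the two definitions agree. The proof of Theorem~\ref{main} does not use this.
  \\
  (3) Since $\ci_\sigma\geq0$, the choice $\sigma=(d-\alpha)/2$ gives Hardy's inequality in the channel, with the constant $\kappa_{\rm c}(\ell):=\Phi_\ell((d-\alpha)/2)>0$.
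\end{remarks}

The extension to square-integrable functions noted in \cite[Remarks~1.6(6)]{BM} is an easy consequence.

\begin{corollary}
  \label{cor}
  Let $\alpha<\min\{2,d+2\ell\}$ and $\sigma\in[-\ell,(d-\alpha)/2]$. If $u$ or $hu$ belongs to $L^2(\R_+,\mu)$, then \eqref{eq:gsr} holds in $[0,\infty]$, with $0\cdot\infty=0$.
\end{corollary}

\subsection{Comparison with earlier proofs}

The proof in \cite{BM} constructs subordinated Bessel semigroups on $\R_+$ and applies the abstract Hardy identity of Bogdan, Dyda, and Kim \cite{BDK} to them. It needs bounds for the stable subordinator and for a hypergeometric function, as well as several integrals of Bessel and confluent hypergeometric functions. The result is then carried to $\R^d$ by the Fourier--Bessel transform and the plane wave expansion.

There is a second route. Bochner's relation \cite[p.~72]{Stein} identifies $(-\Delta)^{\alpha/2}$ on functions $[v]$ with the same operator on radial functions in $\R^{d+2\ell}$; see Dyda, Kuznetsov, and Kwa\'snicki \cite[Proposition~3]{DKK}. This reduces \eqref{eq:gsr} to the ground state representation of \cite{FLS,BDK} in that dimension. Written out, this route consists of the Fourier representation of \eqref{eq:form}, the proof of Bochner's relation, the proof of the case $\ell=0$, and a further argument for \eqref{eq:projection}.

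The proof below starts from \eqref{eq:form} and uses none of these results. It involves no Fourier transform, no semigroup, no principal value, and no bound for $K$. The case $\ell=0$ is proved along with the others.

Several ingredients are classical. The scheme of regularizing a kernel, expanding a square, and passing to the limit is that of \cite{FLS,FS,BDK}. Formula~\eqref{eq:moments} is a case of the Funk--Hecke formula, and we derive it as in the usual proof of Hecke's identity \cite[Theorem~IV.3.4]{SW}. Hypergeometric expressions for the radial kernel appear in Ferrari and Verbitsky \cite{FV} and in \cite{BM}. Lemma~\ref{limit} could also be read off from Gauss's connection formula \cite[(15.8.4)]{DLMF}. What appears to be new is the use of the regularization \eqref{eq:nut}, for which one series yields the kernel, its positivity, and the coupling constant.

\subsection{Idea of the proof of Theorem~\ref{main}}

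For $\alpha<2$ and $t\in(0,1]$, let
\begin{align}
  \label{eq:nut}
  \nu_t(x,y):=\ca\left(|x|^2+|y|^2-2t\,x\cdot y\right)^{-\frac{d+\alpha}{2}},\quad x,y\in\R^d\setminus\{0\},
\end{align}
so that $\nu_1=\nu$. For $t<1$, this kernel is finite on the diagonal, and it is still symmetric, rotation invariant, and homogeneous. We expand it in powers of $t$. Integration against $Y$ gives the series \eqref{eq:K}. Integration of that series against $h$ gives a beta integral in each term, which cancels the factor $\Gamma(\frac{n+\alpha}{2}+2k)$. Hence, for $t<1$, an exact analogue of \eqref{eq:gsr} follows by expanding two squares. The theorem is its monotone limit as $t\nearrow1$.

\subsection{Organization and notation}

Section~\ref{s:kernel} contains three computations with $\nu_t$, and Section~\ref{s:proof} the proof of Theorem~\ref{main}. Appendix~\ref{s:bessel} compares the definitions of $K$, and Appendix~\ref{s:l2} proves Corollary~\ref{cor}. We write $\eta:=\ell+\sigma$, so that $h(r)=r^{-\eta}$. For $p,q>0$, we use the binomial series and the beta integral in the form
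\begin{align}
  \label{eq:binomial}
  \frac{\Gamma(p)}{(A-B)^{p}}&=\sum_{j=0}^\infty\frac{\Gamma(p+j)}{j!}\,\frac{B^j}{A^{p+j}},\quad |B|<A,\\
  \label{eq:beta}
  \int_0^\infty\frac{w^{p-1}\,dw}{(1+w)^{p+q}}&=\frac{\Gamma(p)\Gamma(q)}{\Gamma(p+q)}.
\end{align}

\section{The regularized kernel}
\label{s:kernel}

In this section, $\alpha\in(0,2)$. The condition $\alpha<n$ is needed only in Lemma~\ref{limit}.

\subsection{Integration over the sphere}

\begin{lemma}
  \label{angular}
  Let $t\in(0,1]$ and $r,s>0$, with $t<1$ or $r\neq s$. Then $K_t(r,s)<\infty$ and
  \begin{align*}
    \int_{\bs^{d-1}}\nu_t(r\omega,s\theta)\,Y(\theta)\,d\theta=(trs)^\ell K_t(r,s)\,Y(\omega),\quad \omega\in\bs^{d-1}.
  \end{align*}
\end{lemma}

\begin{proof}
  Since $P$ is harmonic, the mean value property gives $\int_{\R^d}\me{-|y-x|^2}P(y)\,dy=\pi^{d/2}P(x)$. For $x=\rho\omega$, this reads
  \begin{align*}
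    \int_{\R^d}\me{2\rho\,\omega\cdot y}\,\me{-|y|^2}P(y)\,dy=\pi^{d/2}\rho^\ell\,\me{\rho^2}\,Y(\omega).
  \end{align*}
  We compare the coefficients of $\rho^j$. In polar coordinates, the radial integral on the left is $\frac12\Gamma(\frac{d+\ell+j}{2})$. Therefore,
  \begin{align}
    \label{eq:moments}
    \frac1{j!}\int_{\bs^{d-1}}(2\,\omega\cdot\theta)^j\,Y(\theta)\,d\theta
    =\frac{2\pi^{d/2}}{k!\,\Gamma(\frac n2+k)}\,Y(\omega)
    \quad\text{if } j=\ell+2k,\ k\in\N_0,
  \end{align}
  and the integral vanishes for all other $j\in\N_0$. By \eqref{eq:binomial},
  \begin{align*}
    \nu_t(r\omega,s\theta)=\frac{2^\alpha}{\pi^{d/2}|\Gamma(-\frac\alpha2)|}\sum_{j=0}^\infty
    \frac{\Gamma(\frac{d+\alpha}{2}+j)\,(trs)^j}{(r^2+s^2)^{\frac{d+\alpha}{2}+j}}\,\frac{(2\,\omega\cdot\theta)^j}{j!}.
  \end{align*}
  The series converges uniformly in $\theta$ because $2trs<r^2+s^2$. We integrate it against $Y$ using \eqref{eq:moments}. Since $\frac{d+\alpha}{2}+\ell=\frac{n+\alpha}{2}$, the claim follows.
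\end{proof}

\subsection{Integration over the half-line}

For $t\in(0,1)$ and $\eta\in(-\alpha,n)$, let
\begin{align}
  \label{eq:lambda}
  \lambda_t(\eta):=\frac{2^\alpha}{|\Gamma(-\frac\alpha2)|}\sum_{k=0}^\infty
  \frac{\Gamma\left(\frac{n-\eta}{2}+k\right)\Gamma\left(\frac{\alpha+\eta}{2}+k\right)}{k!\,\Gamma\left(\frac n2+k\right)}\,t^{2k},
\end{align}
which is finite by the ratio test. For $\eta=0$, the dimension $n$ cancels, and \eqref{eq:binomial} gives
\begin{align}
  \label{eq:lambda0}
  \lambda_t(0)=\frac{2^\alpha\,\Gamma(\frac\alpha2)}{|\Gamma(-\frac\alpha2)|}\,(1-t^2)^{-\alpha/2}.
\end{align}

\begin{lemma}
  \label{radial}
  Let $t\in(0,1)$, $\eta\in(-\alpha,n)$, $r>0$, and $x\in\R^d\setminus\{0\}$. Then,
  \begin{align*}
    \int_0^\infty K_t(r,s)\,s^{-\eta}\,\mu(ds)=\frac{\lambda_t(\eta)}{r^{\alpha+\eta}}
    \qquad\text{and}\qquad
    \int_{\R^d}\nu_t(x,y)\,dy=\frac{\lambda_t(0)}{|x|^\alpha}.
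  \end{align*}
\end{lemma}

\begin{proof}
  By the substitution $s=r\sqrt w$ and \eqref{eq:beta},
  \begin{align*}
    \int_0^\infty\frac{(rs)^{2k}\,s^{n-1-\eta}}{(r^2+s^2)^{\frac{n+\alpha}{2}+2k}}\,ds
    =\frac{\Gamma\left(\frac{n-\eta}{2}+k\right)\Gamma\left(\frac{\alpha+\eta}{2}+k\right)}{2\,\Gamma\left(\frac{n+\alpha}{2}+2k\right)}\,r^{-\alpha-\eta}.
  \end{align*}
  Inserting this into \eqref{eq:K} gives the first formula. The second is its case $\ell=\eta=0$, by Lemma~\ref{angular} with constant $Y$. Here we use that $\lambda_t(0)$ does not depend on $n$.
\end{proof}

\subsection{The coupling constant}

\begin{lemma}
  \label{limit}
  Let $\alpha<n$ and $\eta=\ell+\sigma\in(-\alpha,n)$. Then,
  \begin{align*}
    \lim_{t\nearrow1}\big(\lambda_t(0)-\lambda_t(\eta)\big)=\Phi_\ell(\sigma).
  \end{align*}
\end{lemma}

\begin{proof}
  Let $a:=\frac\alpha2\in(0,1)$, $b:=\frac{n-\alpha-\eta}{2}$, and $c:=\frac\eta2$. Then $b,c>-a$ and $b+c>0$. With
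  \begin{align*}
    S(b,c):=\sum_{k=0}^\infty\frac{\Gamma(a+b+k)\,\Gamma(a+c+k)}{k!\,\Gamma(a+b+c+k)}\,t^{2k},
  \end{align*}
  we have
  \begin{align*}
    \lambda_t(\eta)=\frac{2^\alpha S(b,c)}{|\Gamma(-a)|},\qquad
    \Phi_\ell(\sigma)=\frac{2^\alpha\,\Gamma(a+b)\,\Gamma(a+c)}{\Gamma(b)\,\Gamma(c)}.
  \end{align*}
  Both expressions are symmetric in $b$ and $c$, so we may assume $b>0$. Note also that $\lambda_t(0)=2^\alpha S(b,0)/|\Gamma(-a)|$. We apply \eqref{eq:beta} with $p=b$ and $q=a+c+k$ to each term of $S(b,c)$, and then sum by \eqref{eq:binomial}. This gives
  \begin{align*}
    S(b,c)=\frac{\Gamma(a+b)}{\Gamma(b)}\int_0^\infty\frac{w^{b-1}(1+w)^{-c}}{(1+w-t^2)^{a+b}}\,dw,
  \end{align*}
  and likewise with $0$ in place of $c$. Since $1-(1+w)^{-c}$ has a fixed sign, monotone convergence yields
  \begin{align*}
    \lim_{t\nearrow1}\big(S(b,0)-S(b,c)\big)=\frac{\Gamma(a+b)}{\Gamma(b)}\int_0^\infty\frac{1-(1+w)^{-c}}{w^{1+a}}\,dw.
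  \end{align*}
  We integrate by parts. The boundary terms vanish because $0<a<1$ and $a+c>0$. By \eqref{eq:beta}, the last integral equals
  \begin{align*}
    \frac ca\int_0^\infty\frac{w^{-a}\,dw}{(1+w)^{1+c}}
    =\frac ca\,\frac{\Gamma(1-a)\,\Gamma(a+c)}{\Gamma(1+c)}
    =|\Gamma(-a)|\,\frac{\Gamma(a+c)}{\Gamma(c)},
  \end{align*}
  which proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{main}}
\label{s:proof}

Let $v:=hu$, $f:=[v]$, and
\begin{align*}
  W:=\int_{\R_+}\frac{|v(r)|^2}{r^\alpha}\,\mu(dr)=\int_{\R^d}\frac{|f(x)|^2}{|x|^\alpha}\,dx<\infty.
\end{align*}

We first consider $\alpha<2$. Formula~\eqref{eq:projection} is Lemma~\ref{angular} with $t=1$, integrated against $\overline Y$. For $t\in(0,1)$, define $\ce^t$ and $\ci_\sigma^t$ like $\ce$ and $\ci_\sigma$, but with the kernels $\nu_t$ and $K_t$. We expand the squares in $\ce^t[f]$ and $\ci^t_\sigma[u]$. The diagonal terms are finite and are given by Lemma~\ref{radial}. They dominate the mixed terms, which therefore converge absolutely. Using the symmetry of the kernels, and Lemma~\ref{angular} for the mixed term of $\ce^t[f]$, we get
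\begin{align*}
  \ce^t[f]&=\lambda_t(0)\,W-t^\ell\iint_{\R_+\times\R_+}\overline{v(r)}\,v(s)\,K_t(r,s)\,\mu(dr)\,\mu(ds),\\
  \ci_\sigma^t[u]&=\lambda_t(\eta)\,W-\iint_{\R_+\times\R_+}\overline{v(r)}\,v(s)\,K_t(r,s)\,\mu(dr)\,\mu(ds).
\end{align*}
Hence,
\begin{align}
  \label{eq:gsrt}
  \ce^t[f]=t^\ell\,\ci_\sigma^t[u]+\big(\lambda_t(0)-t^\ell\lambda_t(\eta)\big)W.
\end{align}
Now let $t\nearrow1$. By \eqref{eq:lambda0}, $(1-t^\ell)\lambda_t(0)\to0$, so the coefficient of $W$ tends to $\Phi_\ell(\sigma)$ by Lemma~\ref{limit}. Moreover, $K_t$ increases to $K$, and
\begin{align*}
  t^{\frac{d+\alpha}{2}}\nu_t(x,y)=\ca\left(t^{-1}(|x|^2+|y|^2)-2\,x\cdot y\right)^{-\frac{d+\alpha}{2}}
\end{align*}
increases to $\nu(x,y)$. By monotone convergence, $\ci_\sigma^t[u]\to\ci_\sigma[u]$ and $\ce^t[f]\to\ce[f]$ in $[0,\infty]$. Thus, \eqref{eq:gsrt} becomes \eqref{eq:gsr}.

\smallskip
For $\alpha=2$, the argument is the standard one. Since $\Delta P=0$ and $x\cdot\nabla P=\ell P$, we have $\Delta[v]=[r^{1-n}(r^{n-1}v')']$, and so $\ce[f]=\int_{\R_+}|v'|^2\,d\mu$. Furthermore,
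\begin{align*}
  |v'|^2=h^2|u'|^2+h'\,(h|u|^2)'
  \qquad\text{and}\qquad
  -(r^{n-1}h')'=\eta(n-2-\eta)\,r^{n-3}h.
\end{align*}
An integration by parts gives $\ce[f]=\ci_\sigma[u]+\eta(n-2-\eta)W$. This is \eqref{eq:gsr}, because $\eta(n-2-\eta)=\Phi_\ell(\sigma)$. \qed

\appendix

\section{The two definitions of the kernel}
\label{s:bessel}

Let $\alpha\in(0,2)$ and $r\neq s$. In \cite[Proposition~2.4]{BM}, $\nu_{\frac{d-1}{2}+\ell}(r,s)$ is defined as the limit of $\varepsilon^{-1}\int_0^\infty p(\tau)\varrho_\varepsilon(\tau)\,d\tau$ as $\varepsilon\searrow0$. Here $\varrho_\varepsilon$ is the probability density with Laplace transform $z\mapsto\exp(-\varepsilon z^{\alpha/2})$, and
\begin{align*}
  p(\tau):=\frac{(rs)^{1-\frac n2}}{2\tau}\,\me{-\frac{r^2+s^2}{4\tau}}I_{\frac n2-1}\left(\frac{rs}{2\tau}\right)
  =2\,\me{-\frac{r^2+s^2}{4\tau}}\sum_{k=0}^\infty\frac{(rs)^{2k}\,(4\tau)^{-\frac n2-2k}}{k!\,\Gamma(\frac n2+k)},
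\end{align*}
where we inserted the defining series of the modified Bessel function. Termwise integration with the substitution $w=1/(4\tau)$ gives
\begin{align*}
  \frac{1}{|\Gamma(-\frac\alpha2)|}\int_0^\infty p(\tau)\,\frac{d\tau}{\tau^{1+\alpha/2}}=K(r,s)<\infty.
\end{align*}
It is classical that $\psi(\tau):=\tau^{1+\alpha/2}\varrho_1(\tau)$ is bounded and tends to $1/|\Gamma(-\frac\alpha2)|$ as $\tau\to\infty$; see Pollard \cite{Pollard}. By scaling, $\varepsilon^{-1}\varrho_\varepsilon(\tau)=\tau^{-1-\alpha/2}\psi(\varepsilon^{-2/\alpha}\tau)$. Dominated convergence now shows that $\nu_{\frac{d-1}{2}+\ell}=K$. The hypergeometric expression for this kernel in \cite{BM} is \eqref{eq:K} rewritten with $\Gamma(q+2k)=4^k\,\Gamma(q)\,(\frac q2)_k\,(\frac{q+1}{2})_k$, where $q=\frac{n+\alpha}{2}$ and $(\cdot)_k$ is the rising factorial.

\section{Proof of Corollary~\ref{cor}}
\label{s:l2}

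Let $v$, $f$, and $W$ be as in Section~\ref{s:proof}. By Theorem~\ref{main}, only the case $W=\infty$ remains. We show that both sides of \eqref{eq:gsr} are then infinite.

Let $v_j:=\min\{|v|,j\}$, $j\in\N$. Since $\alpha<n$ and $h\leq1$ on $[1,\infty)$, the integrals $W_j:=\int v_j^2\,r^{-\alpha}\,d\mu$ are finite, and they increase to $\infty$. Theorem~\ref{main} with $\sigma=-\ell$ and with $\sigma=(d-\alpha)/2$ gives
\begin{align*}
  \ci_{-\ell}[v]\geq\ci_{-\ell}[v_j]=\ce[[v_j]]\geq\kappa_{\rm c}(\ell)\,W_j.
\end{align*}
Hence $\ci_{-\ell}[v]=\infty$. Since $\Phi_\ell(\sigma)>0$ for $\sigma\in(-\ell,(d-\alpha)/2]$, the right-hand side of \eqref{eq:gsr} is infinite in all cases.

If $\ell=0$, then $\ce[f]=\ci_0[v]=\infty$ by \eqref{eq:projection}. If $\ell\geq1$, then $Y$ has mean zero, so $\int_{\bs^{d-1}}|f(x)-f(s\theta)|^2\,d\theta\geq|\bs^{d-1}|\,|f(x)|^2$ for all $s>0$. We restrict \eqref{eq:form} to $|y|<|x|$, where $\nu(x,y)\geq\ca\,(2|x|)^{-d-\alpha}$, and find that $\ce[f]$ is at least a positive multiple of $W=\infty$. \qed

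\end{document}
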